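# Automatic Forests, Bounded Walks and the Pushdown Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Automatic structures and the pushdown hierarchy are two incomparable families of finitely presented structures. We show that every automatic infinite word, every automatic linear order, and more generally every automatic forest given by its ancestor order, belongs to the pushdown hierarchy. The result relativizes to any advice string.

It follows from an exact description of these structures: a forest is automatic with advice $t$ if and only if it is MSO-interpretable in a tree of walks on $t$ that cross each edge a bounded number of times. This description also holds for tree automata, for which we show that the inclusion in the hierarchy fails. We further deduce that satisfiable MSO formulas have regular witnesses in automatic forests, and that a single tree suffices to compare the power of two advice strings.

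## 1 Introduction

There are two classical ways to describe an infinite structure by finite means. An *automatic presentation* encodes the elements by words or trees, and recognizes the relations with finite automata [KN95, BG00]. These automata may also read a fixed infinite *advice* [CL07, AGR17]. The *pushdown hierarchy* instead builds structures by alternating unfoldings and MSO-interpretations [Cau02, CW03]. Its deterministic trees are those of higher-order pushdown automata, or equivalently of safe recursion schemes [KNU02]. Neither family contains the other. The infinite grid is automatic and lies outside the hierarchy, whereas the ordinal $\omega^\omega$ lies in the hierarchy and is not automatic [Del04].

Douéneau-Tabot [Dou18] proved that every structure automatic with advice $\alpha$ is automatic with advice $\beta$ exactly when a two-way transducer maps $\beta$ to $\alpha$. This compares the classes without describing their members. As he points out, even without advice it is an open question which infinite words are automatic. Bárány [Bár08] studied the words with a *$k$-lexicographic* presentation and placed them in the pushdown hierarchy, leaving arbitrary presentations open.

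The closest work to ours is that of Colcombet, Lhote and Ohlmann [CLO26]. They show that set interpretations from finite words to finite words are computed by branching Hennie machines, that is, Turing machines which visit each cell a bounded number of times. They deduce that automatic infinite words have a decidable MSO-theory. On finite trees, Dartois, Nguyễn and Peyrat [DNP26] translate Hennie machines into set interpretations, and show that their inverse images preserve regularity. We owe to these papers the idea that bounded visits are the right restriction. We also owe to [CLO26] the plan of bounding the alternations between the two sides of each cut of the input.

**Objectives and outline.** Our aim is to determine all automatic *forests*, a class which includes infinite words, arbitrary labelled linear orders, and trees of any height and degree. After some preliminaries, Section 3 attaches to each advice $t$ an explicit sequence of trees $\mathfrak K_k(t)$. We show that the forests automatic with advice $t$ are exactly those MSO-interpretable in one of these trees (Theorem 10). In contrast with [CLO26], the input and the output may both be infinite, and both may branch. As a first consequence, Rabin's basis theorem extends to every automatic or tree-automatic forest (Theorem 11).

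Section 4 proves that all automatic forests belong to the pushdown hierarchy (Theorem 14), which settles in particular the case of words left open by Bárány. We also show that some tree-automatic tree does not belong to it. Section 5 returns to the comparison of advices and strengthens the main theorem of [Dou18]. The longer proofs are given in full in the appendices.

## 2 Preliminaries

**Advices and codes.** Let $T$ be either $\{0\}^*$, identified with $\mathbb N$, or the binary tree $\{0,1\}^*$. An *advice* is a map $t$ from $T$ to a finite alphabet, seen as a structure with child relations and labels. Advices on $\mathbb N$ are infinite words $\alpha,\beta$, and $\mathfrak W^\beta$ denotes $(\mathbb N,\le)$ labelled by $\beta$.

A *code* is a map from $T$ to a finite alphabet which is blank at all but finitely many nodes. Finite words, finite trees, nodes and tuples of codes are all regarded as codes. The word *definable*, used alone, always means MSO-definable in $t$. Since finiteness is expressible, definable relations are closed under quantification over codes. A family of sets $(Y_x)$ is definable if the relation $y\in Y_x$ is.

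**Definition 1.** A structure is *automatic with advice $t$* if there is a surjection onto it from a definable set of codes, under which the preimages of equality and of all relations are definable.

For a word $\beta$ this is the class $\mathrm{AutStr}[\beta]$ of [Dou18]. Constant advices give the usual automatic structures when $T=\mathbb N$, and the tree-automatic ones when $T=\{0,1\}^*$.

**Forests and interpretations.** A *forest* is a nonempty partial order $(F,\le)$ with finitely many unary predicates, in which the elements below any given element form a chain. The *cone* of $z$ is ${\uparrow}z=\{y\mid y\ge z\}$, and its *strict cone* is ${\uparrow}z\setminus\{z\}$. MSO-interpretations are one-dimensional and injective. An MSO-transduction is an interpretation in finitely many copies of a structure.

**Composition.** Removing an edge cuts $T$ into two *sides*: the upper one, which contains the root, and the lower one. The *sides around* a node $v$ are the components of $T\setminus\{v\}$. The *$r$-type* of a tuple of codes on a side $S$ is the MSO-theory, up to quantifier rank $r$, of $S$ labelled by $t$ and these codes, with the endpoint of the removed edge marked. There are finitely many $r$-types. We write $x[S\leftarrow y]$ for the code equal to $y$ on $S$ and to $x$ elsewhere.

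**Fact 2** (composition method, see [She75]).

1. Two tuples which agree outside $S$ and have the same $r$-type on $S$ satisfy the same formulas of rank $r$.
2. The letters at $v$ and the $r$-types of the sides around $v$, given with their directions, determine the truth of formulas of rank $r$. Likewise, the $r$-type of a side with endpoint $v$ is determined by the letters at $v$ and the $r$-types of the sides around $v$ that it contains.

The next lemma is essentially due to Colcombet and Löding [CL07]. Appendix A proves the form we need.

**Lemma 3.** Every definable equivalence relation on a set of codes is the kernel of a definable map into codes. Hence every presentation can be made injective through a definable map, and every definable family of sets has a definable linear order.

## 3 A normal form for automatic forests

### 3.1 Bounded walks

**Definition 4.** A *$k$-walk* is a finite sequence of steps along the edges of $T$, starting at the root, which crosses each edge at most $k$ times. Each step consists of a direction and a *tag* in $\{1,\dots,k\}$. The *log* of a node is the sequence of steps that arrive at it or depart from it, each marked as an arrival or a departure.

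The *walk tree* $\mathfrak K_k(t)$ is the set of $k$-walks under the prefix order. A walk ending at $v$ is labelled by $t(v)$ and by its log at $v$.

There are finitely many possible logs. The label of a walk shows its last step and determines which steps may follow. By increasing $k$, we may take tags in any finite set.

**Example 5.** In $\mathfrak K_2(\beta)$, the walks that always move right form a full binary tree whose $n$-th level carries $\beta[n]$. A walk that turns back finds its earlier tags in the logs. In general, $\mathfrak K_k(t)$ can be seen as the computation tree of a machine which may write anything and erases nothing.

The *code* of a walk maps each node to its log. It determines the walk: start at the root, and always take the next unused departure.

**Fact 6.** The set of codes of $k$-walks is definable. So are the prefix order on walks and the temporal order on the steps of a walk, where a step is represented by a node and an index in its log.

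*Proof.* The $j$-th crossing of an edge can be located in the logs of both endpoints. Thus the successor relation on steps is definable, and so is its transitive closure. A code describes a walk when its logs are well formed, the endpoints of each edge list the same crossings, and every step is reachable from the first one. ∎

Definable properties of the whole code can be read inside a larger walk tree.

**Lemma 7.** Let $W$ be a definable set of $k$-walks. Then $(\mathfrak K_k(t),W)$ is MSO-interpretable in some $\mathfrak K_{k'}(t)$, through a definable injection of walks.

*Proof.* Let $r$ be the rank of a formula defining $W$, and add an $r$-type to each tag. Call an enriched walk *honest* if each step carries the $r$-type, on the side it leaves, of the code of the underlying $k$-walk up to and including this step. Every $k$-walk has a unique honest enrichment, and this map is definable.

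Consider an honest walk ending at $v$, and a side around $v$. If the walk has visited this side, the code there has not changed since the walk last left it. Its type is therefore written in the log of $v$. Otherwise the side is a blank subtree of $t$. Its type is then MSO-definable in the walk tree, because the extensions that only descend into it, with a fixed tag, form a copy of it.

By Fact 2, these types and the current label determine whether the underlying walk is in $W$, and which one-step extensions are honest. Hence honesty and membership in $W$ are MSO-definable in $\mathfrak K_{k'}(t)$. ∎

### 3.2 From forests to walks and back

Two elements of a set $P\subseteq F$ are *twins in $P$* if they compare in the same way with every element outside $P$. The following statement is the core of the paper. It says that each element of a forest can be identified by a bounded walk, in such a way that the set of remaining candidates is always simply attached to the rest of the forest.

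**Proposition 8.** Let $F$ be a forest with an injective presentation with advice $t$. There are $k$ and a definable map $z\mapsto u_z$ from $F$ to $k$-walks with the following properties. Call *pieces* the nonempty sets $P(u)=\{z\mid u\text{ is a prefix of }u_z\}$.

1. $P(u_z)=\{z\}$ for all $z$.
2. Every piece has at most four classes of twins.
3. If $(F,\le)$ is the full binary tree, every piece is of the form $C$ or $C\setminus H$ with $H\subsetneq C$, where $C$ and $H$ are singletons, cones or strict cones.

*Proof.* See Appendix B. ∎

In the other direction, monadic properties of walks can be brought back to the advice.

**Proposition 9.** For every $k$ and every MSO formula $\varphi(X)$, there are MSO formulas $\psi(\bar Y)$ and $\chi(\bar Y,x)$ such that, for all advices $t$ over a given alphabet:

1. if $\mathfrak K_k(t)\models\exists X\,\varphi(X)$, then $t\models\exists\bar Y\,\psi(\bar Y)$;
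2. if $t\models\psi(\bar Y)$, then $\varphi$ holds of the set of walks whose code $x$ satisfies $\chi(\bar Y,x)$.

*Proof.* See Appendix C. ∎

**Theorem 10.** For every advice $t$ and every forest $F$, the following conditions are equivalent:

1. $F$ is automatic with advice $t$;
2. $F$ is MSO-interpretable in $\mathfrak K_k(t)$ for some $k$.

Moreover, given a presentation of $F$, the interpretation can be chosen so that the map from codes of elements to the corresponding walks is definable.

*Proof.* Assume 1. Make the presentation injective and apply Proposition 8. Using Lemma 3, number the twin classes of each piece, and call these numbers *ports*. Let $s\ne s'$ be steps such that $P(us)$ and $P(us')$ are pieces.

- Twins in $P(us)$ are twins in $P(u)$. This gives a map from the ports of $P(us)$ to those of $P(u)$.
- For $y\in P(us)$ and $y'\in P(us')$, whether $y\le y'$ depends only on their ports. This gives a finite table.

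Add to the last tag of each such prefix $us$ its map, and its tables for all $s'$. Add also the labels of $z$ to the last tag of $u_z$. The enriched walks are still definable from $z$. Let $W$ be the set they form.

To compare two distinct members of $W$, find the first step at which they differ. Compute the two ports there by composing the maps backwards from the ends of the walks, and consult the table. This can be expressed in MSO over the walk tree with the predicate $W$. Lemma 7 now gives 2 and the last assertion.

Assume 2. It suffices to show that every relation $\varphi(u_1,\dots,u_n)$ which is MSO-definable in $\mathfrak K_k(t)$ is definable on codes. Let $t'$ be $t$ additionally labelled by the codes of $u_1,\dots,u_n$. In $\mathfrak K_k(t')$, a fixed formula defines $u_i$: it is the longest walk that always takes the next departure prescribed by the $i$-th code. Thus $\varphi(u_1,\dots,u_n)$ becomes a fixed sentence about $\mathfrak K_k(t')$. By Proposition 9, it is equivalent to a fixed sentence about $t'$. ∎

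In particular, a word $\mathfrak W^\alpha$ is automatic exactly when it is MSO-interpretable in one of the trees $\mathfrak K_k(0^\omega)$.

### 3.3 Regular witnesses

Khoussainov, Rubin and Stephan [KRS05] proved automatic versions of König's lemma, which provide regular infinite paths in automatic trees. The normal form gives such a statement for every monadic property.

**Theorem 11.** Let $t$ be any infinite word, or the constant binary tree. Fix a presentation of a forest $F$ with advice $t$. If $F\models\exists X\,\varphi(X)$, with $\varphi$ in MSO, then $\varphi$ holds of a set which is definable in this presentation. For automatic and tree-automatic presentations, this set is regular.

*Proof.* Translate $\varphi$ to the walk tree by Theorem 10, and apply Proposition 9. The formula $\psi(\bar Y)$ has a solution in $t$. It then has a definable solution, by uniformization of MSO over infinite words [Sie75] in the first case, and by Rabin's basis theorem [Rab72] in the second. So $\chi$ gives a definable set of walks, which we pull back along the definable map of Theorem 10. ∎

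## 4 Automatic forests in the pushdown hierarchy

### 4.1 Simulating walks with stacks

**Definition 12.** The *iteration* of a structure $\mathfrak A$ has as elements the nonempty finite sequences over $\mathfrak A$. Its relations are $\mathrm{push}=\{(wa,waa)\}$, $\mathrm{pop}=\{(wa,w)\}$, and $\{(wa_1,\dots,wa_n)\mid \bar a\in R\}$ for each relation $R$ of $\mathfrak A$. The *pushdown hierarchy over $\beta$* is the least class containing $\mathfrak W^\beta$ and closed under iteration and MSO-transductions.

For constant $\beta$, its graphs are those of the usual pushdown hierarchy [CW03]. It is closed under unfolding from a definable vertex, since the unfolding is interpretable in the iteration [CoW98].

A tape is usually simulated by two stacks, which higher-order stacks cannot imitate in general. The bound on crossings makes it possible: we store the left part of the tape at odd orders, and the right part at even orders.

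**Proposition 13.** For every word $\beta$ and every $k$, the tree $\mathfrak K_k(\beta)$ belongs to the pushdown hierarchy over $\beta$.

*Proof.* An *atom*, or $0$-stack, is a pair formed by a position and a log. Atoms form finitely many copies of $\mathfrak W^\beta$. Iterating this structure $k$ times gives the $k$-stacks, with operations $\mathrm{push}_j$ and $\mathrm{pop}_j$ acting on the topmost $j$-stack.

Write a $k$-stack as $(s_k,\dots,s_1,a)$, where $a$ is the top atom and $s_j$ is the topmost $j$-stack deprived of its last element. Then $\mathrm{push}_j$ appends $(s_{j-1},\dots,s_1,a)$ to $s_j$ and changes nothing else. The operation $\mathrm{pop}_j$ removes the last element of $s_j$ and restores $s_{j-1},\dots,s_1,a$ from it.

Start with the single atom made of position $0$ and the empty log. Simulate a step which is the $j$-th crossing of its edge as follows, reading $j$ from the top log.

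- Append the departure to the top log, and perform $\mathrm{push}_j$.
- If $j=1$, replace the top atom by the next position with an empty log. If $j>1$, perform $\mathrm{pop}_{j-1}$.
- Append the arrival to the top log.

Call *$j$-excursion* the part of a walk from the $j$-th crossing of an edge to its $(j+1)$-th crossing, both included. We claim that:

(a) its final $\mathrm{pop}_j$ is defined, and restores what its initial $\mathrm{push}_j$ saved;

(b) every $s_i$ with $i\equiv j\pmod 2$ has the same value after the excursion as before.

We argue by induction on the time at which the excursion ends. The first crossing affects only components of index at most $j$, and leaves in $s_j$ the value produced by $\mathrm{push}_j$. The walk then makes zero or more excursions through the next edge, all starting in the same direction as the first crossing. On a word, odd crossings go right and even crossings go left. These are therefore $j'$-excursions with $j'\equiv j\pmod 2$, and by induction they preserve every $s_i$ with $i\equiv j\pmod 2$.

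The last crossing performs $\mathrm{push}_{j+1}$, which does not change $s_j$, and then $\mathrm{pop}_j$. This proves (a). It also restores $s_j,\dots,s_1$, while $s_{j+2},s_{j+4},\dots$ have been preserved. This proves (b).

By (a), after each step the top atom consists of the current position and its true log. Consider the graph on $k$-stacks with an edge for each step permitted by the top log. It is MSO-interpretable in the $k$-th iteration, and its unfolding from the initial stack is $\mathfrak K_k(\beta)$ with its child relation. The prefix order is MSO-definable from this relation. ∎

Together with Theorem 10, this proves our main result.

**Theorem 14.** Every forest in $\mathrm{AutStr}[\beta]$ belongs to the pushdown hierarchy over $\beta$. In particular, all automatic infinite words, linear orders and order trees belong to the pushdown hierarchy.

**Remark 15.** By [Cau02, KNU02], every automatic infinite word is thus generated by a safe recursion scheme. The theorem does not extend to all partial orders, since the product order on $\mathbb N^2$ is automatic and defines the grid.

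### 4.2 The case of tree automata

The parity argument above uses the fact that a node has at most two neighbours. This restriction cannot be removed.

**Proposition 16.** Some finitely branching tree, with its ancestor order, is tree-automatic and does not belong to the pushdown hierarchy.

*Proof.* For a word $w$ over $\{[\,,\,],\star\}$, let $s(w)$ be the number of stars before the last unmatched opening bracket. Put $s(w)=0$ if there is no such bracket, or if some prefix has more closing than opening brackets. Parys [Par20] proved that no deterministic higher-order pushdown automaton accepts the language $U$ of all words $w\,\sharp^{s(w)+1}$.

Let $\mathfrak U$ be the tree of prefixes of words of $U$, labelled by their last letters. Its leaves are the words of $U$. Deterministic trees of the hierarchy are generated by higher-order pushdown automata [Cau02, KNU02, CW03], so $\mathfrak U$ is not in the hierarchy.

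We now read such words while walking on the binary tree. Each letter of $w$ is written, by means of a tag, on a fresh node. After $\star$ we go to the right child, and after $[$ to the left child. After $]$ we climb until we have gone up from a left child. This brings us to the matching bracket, and we go to its right child. The tags also record whether we are on the rightmost branch, where no bracket is open. A closing bracket read there switches to an error mode, in which we only go right. Outside this mode, the written nodes spell $w$ in depth-first order.

On the first $\sharp$, if no bracket is open or an error occurred, we take one step down and stop. Otherwise we climb to the last unmatched bracket. We then traverse the earlier nodes in reverse depth-first order, reading one more $\sharp$ at each star.

No edge is crossed more than four times, each letter uses at least one step, and each step is determined by the letter being read and the current log. Hence $\mathfrak U$ is MSO-interpretable in a walk tree of the constant binary tree, and Theorem 10 applies. ∎

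**Remark 17.** The walk trees of the constant binary tree are generated by restricted tree-stack automata, and therefore by recursion schemes [CM19]. So tree-automatic forests are still MSO-interpretable in trees of recursion schemes. Proposition 16 shows that these schemes cannot always be safe.

## 5 Comparing advices through trees

The inclusion $\mathrm{AutStr}[\alpha]\subseteq\mathrm{AutStr}[\beta]$ is not implied by $\mathfrak W^\alpha\in\mathrm{AutStr}[\beta]$. For this reason it is tested in [Dou18] on the weak powerset structure of $\mathfrak W^\alpha$. We show that a tree is enough. Let $\mathfrak T^\alpha$ be $\{0,1\}^*$ with the prefix order, each node $w$ being labelled by $\alpha[|w|]$.

**Theorem 18.** The following conditions are equivalent:

1. $\mathfrak T^\alpha\in\mathrm{AutStr}[\beta]$;
2. $\alpha$ is the image of $\beta$ under an MSO-transduction;
3. $\alpha$ is the image of $\beta$ under a two-way transducer;
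4. $\mathrm{AutStr}[\alpha]\subseteq\mathrm{AutStr}[\beta]$.

*Proof.* The equivalence of 2, 3 and 4 is proved in [Dou18]. Condition 4 implies 1 because $\mathfrak T^\alpha\in\mathrm{AutStr}[\alpha]$.

Assume 1 and apply Proposition 8. Let the *base* of a piece be the longest common prefix of its elements. By item 3 of that proposition, a piece is either a singleton or contains the cone of a child of its base.

Let $P(u)$ be infinite. It is partitioned into at most $M=2k$ pieces $P(us)$, one of which is infinite. It also contains $M$ nodes at distance at most $M$ from its base, and these cannot all form singleton pieces $P(us)$. So some infinite $P(us)$ has its base at distance at most $M$ from that of $P(u)$.

Starting from the empty walk and always choosing the first such $s$, we obtain an infinite walk whose set of prefixes is definable. Its successive bases form a chain, with depths $0=d_0\le d_1\le\cdots$ and $d_{m+1}-d_m\le M$. These depths tend to infinity. Otherwise some child of the final base would belong to all the pieces along the walk, although its own walk is finite.

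Attach to the $(m+1)$-th step the word $\alpha[d_m]\cdots\alpha[d_{m+1}-1]$. It has length at most $M$, and it is definable since it is read on the path between two consecutive bases. The walk departs from each position of $\beta$ a bounded number of times, and its steps are definably ordered. Concatenating the attached words is therefore an MSO-transduction, which maps $\beta$ to $\alpha$. ∎

## 6 Conclusion and outlook

**Automatic forests and machines.** Up to MSO-interpretation, the forests that finite automata can present are the computation trees of machines with bounded visits. Table 1 summarizes the consequences. By Theorem 18, forests already distinguish any two advice strings of different power.

| Presentation | Generating trees | In the pushdown hierarchy | MSO witnesses |
|---|---|---|---|
| automatic | walks on $\mathbb N$ | always | regular |
| with advice $\beta$ | walks on $\beta$ | always, over $\beta$ | definable in $\beta$ |
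| tree-automatic | walks on $\{0,1\}^*$ | not always | regular |

*Table 1. Forests presented by automata.*

**Remaining questions.** The level given by our proof depends on the presentation, and we do not know whether automatic words occur at arbitrarily high levels of the hierarchy. The counterexample of Proposition 16 is a branching tree, so it also remains open whether every tree-automatic linear order belongs to the hierarchy.

## A Proof of Lemma 3

Codes have a definable linear order: compare their letters at the lexicographically first node where they differ.

Let the equivalence $E$ be defined by a formula of rank $r$. The *shadow* of $x$ is the set of nodes $v$ such that no code equivalent to $x$ is blank on the whole subtree at $v$. It is finite and prefix-closed. Its complement is a disjoint union of subtrees $S_1,\dots,S_n$, where we treat $T$ itself as a side if the shadow is empty. The *sketch* of $x$ consists of its shadow, its restriction to the shadow, and its $r$-types on the $S_i$. This is a code definable from $x$.

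Suppose that $x$ and $y$ have the same sketch. For each $i$, choose $z\mathrel Ex$ blank on $S_i$. The pairs $(x,z)$ and $(y,z)$ have the same $r$-type on $S_i$. Hence $x[S_i\leftarrow y]\mathrel Ez$, and so $x\mathrel E x[S_i\leftarrow y]$. By Fact 2 again, this equivalence persists if we replace the contents of $S_1,\dots,S_{i-1}$ by those of $y$ in both codes. Chaining over $i$ gives $x\mathrel Ey$.

All members of a class have the same shadow, so they have finitely many sketches. We map $x$ to the least sketch of a member of its class. For a definable family $(Y_x)$, apply this to the equivalence $Y_x=Y_{x'}$ and compare the resulting codes. ∎

## B Proof of Proposition 8

We identify the elements of $F$ with their codes. The *cells* of a set $D$ for a family of sets are the classes of elements of $D$ that belong to the same members of the family. A set *splits* $D$ if it contains some but not all elements of $D$.

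We first turn $F$ into the set of leaves of a generalized binary tree. We then attach to each edge of $T$ a bounded sequence of finer and finer partitions of $F$. Next we show that, at any node, a bounded amount of information allows us to pass to the next partition on one incident edge. The walk crosses this edge and continues in the same way.

### B.1 Making the forest binary

A *leaf structure* on $F$ consists of a linear order $\prec$ and a ternary relation $ab|c$, subject to the following condition. Every finite nonempty subset is the set of leaves of an ordered binary tree, in which $\prec$ is the left-to-right order and $ab|c$ means that some subtree contains $a$ and $b$ but not $c$. This is an ordered binary C-relation in the sense of [AN98].

A *clan* is a nonempty set $C$ such that $ab|c$ whenever $a,b\in C$ and $c\notin C$. Singletons and $F$ are clans.

**Fact 19.**

1. Two clans are nested or disjoint.
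2. The least clan containing $a$ and $b$ is $\langle a,b\rangle=\{c\mid\text{not }ab|c\}$. If $a\neq b$, it is the disjoint union of its two maximal proper subclans $\{c\mid ac|b\}$ and $\{c\mid bc|a\}$. We call them its *halves*. One lies entirely to the left of the other.
3. The least clan containing a nonempty set $X$ is $\langle X\rangle=\bigcup_{a,b\in X}\langle a,b\rangle$.
4. If $C\ni a$ and $C'\ni b$ are disjoint clans, then $\langle C\cup C'\rangle=\langle a,b\rangle$, and $C,C'$ lie in different halves.

*Proof.* Item 1 holds because $ab|c$ and $ac|b$ are incompatible. The assertions of item 2 involve finitely many points at a time, and hold in finite binary trees. For item 3, fix $a\in X$. The clans $\langle a,b\rangle$ with $b\in X$ form a chain, so their union is a clan. Item 4 follows from item 2 and the definition of a clan. ∎

**Lemma 20.** There is a definable leaf structure on $F$ in which all cones and all nonempty strict cones are clans.

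*Proof.* Let $\mathcal L$ consist of the singletons, cones and nonempty strict cones. Any two of its members are nested or disjoint. For $a\ne b$, let $L(a,b)$ be the union of the members containing $a$ but not $b$. Order these sets by Lemma 3, and put $a\prec b$ if $L(a,b)$ precedes $L(b,a)$. Put $ab|c$ in two cases:

- some member of $\mathcal L$ contains $a$ and $b$ but not $c$;
- the three points are distinct, no member contains exactly two of them, and $c\prec a$, $c\prec b$.

On a finite set $X$, the traces of $\mathcal L$ together with $X$ form a rooted tree. If $a$ and $b$ lie under different children of a node, then $L(a,b)$ depends only on the child containing $a$. Indeed, it is the union of the members whose trace is that child. So $\prec$ orders the children of each node linearly. Replacing each list of children $Y_1,\dots,Y_n$ by the comb $(Y_1,(Y_2,(\dots)))$ gives the required binary tree. Members of $\mathcal L$ are clans by the first case. ∎

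We note one consequence of Lemma 20 and Fact 19(1):

$$\text{a clan containing } z \text{ and another element contains } {\uparrow}z. \tag{$*$}$$

Indeed, if it is included in ${\uparrow}z$, then it meets the strict cone without being included in it, and hence contains it.

### B.2 The partitions attached to an edge

For an edge $e$ and $j\ge1$, let $S_{e,j}$ be the side that a walk enters at its $j$-th crossing of $e$. This is the lower side for odd $j$, and the upper side for even $j$.

We define equivalences $\approx_{e,j}$ on $F$. The relation $\approx_{e,0}$ has a single class. Let $D$ be a class of $\approx_{e,j-1}$. Each code $x$ which is blank on $S_{e,j}$ contributes the following clans, called *tests*.

- Let $X$ be the set of elements of $D$ that agree with $x$ outside $S_{e,j}$. If $X\neq\emptyset$, then $\langle X\rangle$ is a test, and so are its halves if it has any.
- If $j=1$ and $x\in F$, then $\{x\}$ is a test.

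The classes of $\approx_{e,j}$ inside $D$ are the cells of $D$ for these tests. For each fixed $j$, this relation is definable uniformly in $e$. Each test is defined by one of finitely many formulas, from $e$, an arbitrary element of $D$, and a code that is blank on $S_{e,j}$.

**Lemma 21.** There is $\kappa\geq 1$ such that $\approx_{e,\kappa}$ is equality for every edge $e$.

*Proof.* Suppose that $p\approx_{e,\kappa}w_\kappa$ and $p\ne w_\kappa$. We construct $w_{\kappa-1},\dots,w_0$, all different from $p$, with $w_j\approx_{e,j}p$.

Given $w_j$, let $X$ be the set of elements of the $\approx_{e,j-1}$-class of $p$ that agree with $p$ outside $S_{e,j}$. The test $\langle X\rangle$ contains $p$, hence also $w_j$. It is not equal to $\langle p,w_j\rangle$, since its halves would then separate $p$ from $w_j$. So we can choose $w_{j-1}\in X\setminus\langle p,w_j\rangle$.

The clans $\langle p,w_j\rangle$ grow strictly as $j$ decreases, so
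$$w_i\in\langle p,w_j\rangle\iff i\ge j .$$
Moreover, for $i<\kappa$, the code $w_i$ differs from $p$ only on the lower side if $i$ is even, and only on the upper side if $i$ is odd.

Let $r$ be the rank of the formula defining $ab|c$. If $\kappa$ is large enough, independently of $e$, there are even indices $i<i'<\kappa$ such that $(p,w_i)$ and $(p,w_{i'})$ have the same $r$-type on the lower side. Put $j=i+1$. The triples $(p,w_j,w_i)$ and $(p,w_j,w_{i'})$ agree on the upper side. They have the same $r$-type on the lower side, where $w_j$ equals $p$. Yet $w_i\notin\langle p,w_j\rangle$ and $w_{i'}\in\langle p,w_j\rangle$, contradicting Fact 2. ∎

### B.3 Making progress at a node

A *situation* consists of the following data:

- a node $v$, with incident edges $e_1,\dots,e_d$ and corresponding sides $S_1,\dots,S_d$ around it;
- counters $j_1,\dots,j_d<\kappa$ such that $S_i=S_{e_i,j_i+1}$;
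- a class $D$ of the intersection of the relations $\approx_{e_i,j_i}$.

**Lemma 22.** There is a constant $N$ with the following property. To each situation one can definably associate a family $\Lambda$ of at most $N$ clans, and to each cell of $D$ for $\Lambda$ an index $i$, so that this cell lies in a single class of $\approx_{e_i,j_i+1}$.

*Proof.* Call *$i$-tests* the tests that refine the $\approx_{e_i,j_i}$-class containing $D$. Call *$i$-joins* the clans $\langle C\cup C'\rangle$, where $C$ and $C'$ are $i$-tests. Say that $y,z\in D$ are *similar* if $y(v)=z(v)$ and, for every $i$, every $i$-join $J$ and every code $x$,
$$x[S_i\leftarrow y]\in J\iff x[S_i\leftarrow z]\in J .$$

This equivalence is definable from the situation, and it has a bounded number of classes. To see this, fix $p\in D$. An $i$-join is defined by a formula of bounded rank $r$ from $v$, $p$ and two codes that are blank on $S_i$. By Fact 2, the condition for $i$ holds as soon as $(p,y)$ and $(p,z)$ have the same $r$-type on $S_i$.

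Let $\Lambda_0$ consist of the clans $\langle B\rangle$, for $B$ a similarity class, together with their halves when they exist. For each cell $Z$ of $D$ for $\Lambda_0$, let $R_i(Z)$ be the least clan containing all the $i$-tests that split $Z$, or $\emptyset$ if there is no such test. We claim that
$$Z\cap R_1(Z)\cap\dots\cap R_d(Z)=\emptyset. \tag{$**$}$$

Suppose that $z$ belongs to this intersection, and let $B$ be its similarity class. Then $Z\subseteq\langle B\rangle$. By Fact 19(3), for each $i$ we have $z\in J_i=\langle C\cup C'\rangle$ for two $i$-tests $C,C'$ that split $Z$.

No $J_i$ contains $B$. If $C$ and $C'$ are nested, then $J_i$ splits $Z$, so it does not contain $\langle B\rangle$. If they are disjoint, then $J_i=\langle a,b\rangle$ for some distinct $a,b\in Z$. The inclusion $B\subseteq J_i$ would then give $\langle B\rangle=\langle a,b\rangle$, and the halves of this clan would split $Z$, which is impossible.

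On the other hand, the clans $J_i$ all contain $z$, so after renumbering $J_1\subseteq\dots\subseteq J_d$. Take any $y\in B$, and put $z_0=z$ and $z_i=z_{i-1}[S_i\leftarrow y]$. The code $z_{i-1}$ agrees with $z$ on $S_i$, so by similarity $z_{i-1}\in J_i$ implies $z_i\in J_i$. By induction $y=z_d\in J_d$. Thus $J_d$ contains $B$, and this contradiction proves $(**)$.

Let $\Lambda$ consist of $\Lambda_0$ and all the nonempty $R_i(Z)$. Its size is bounded. A cell for $\Lambda$ lies in some $Z$, and by $(**)$ it is disjoint from some $R_i(Z)$. We assign to it the least such $i$. An $i$-test splitting this cell would split $Z$, and so be included in $R_i(Z)$. Hence no $i$-test splits it. All these objects are defined from the situation without any choice. ∎

### B.4 The walk of an element

Fix $z\in F$. Its walk starts at the root. At the current node, take as counters the numbers of past crossings of the incident edges, and as $D$ the class of $z$. Let $\Lambda$ be given by Lemma 22.

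- If the cell of $z$ in $D$ is $\{z\}$, take a final step to the child $0$ and stop.
- Otherwise, cross the edge $e_i$ assigned to this cell and continue.

In the second case the $\approx_{e_i,j_i+1}$-class of $z$ is not a singleton. So $j_i+1<\kappa$ by Lemma 21, and we are again in a situation. If moreover $j_i=0$, then $\{z\}$ is not a test, so $z$ is not blank on the lower side of $e_i$. Only finitely many edges have this last property. The walk is therefore finite, say of length $n(z)$, and it crosses each edge at most $\kappa$ times.

For $m\le n(z)$, let $\mathcal C_m(z)$ consist of $F$ and the clans of the families $\Lambda$ used for the first $m$ steps.

**Lemma 23.** Suppose that $y$ and $z$ lie in the same cell of $F$ for $\mathcal C_m(z)$. Then their first $m$ situations and steps coincide. If $m<n(z)$, their next situations coincide as well. If $m=n(z)$, then $y=z$.

*Proof.* We use induction on $m$, with the following additional invariant for $m<n(z)$: we have $y\approx_{e,j}z$ for every edge $e$, where $j$ counts its crossings in the first $m$ steps. This invariant implies that the next situations coincide.

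The case $m=0$ is clear. At the next step, $y$ and $z$ share the class $D$, the family $\Lambda$, and by hypothesis their cell. If this cell is a singleton, then $y=z$. Otherwise they cross the same edge, and Lemma 22 gives the invariant for that edge. ∎

### B.5 The pieces

A cell for $\mathcal C_m(z)$ is a clan from which many subclans may have been removed, so we refine it. Let $\mathcal C_m^+(z)$ be obtained by adding, for all disjoint $C,C'\in\mathcal C_m(z)$, the clan $\langle C\cup C'\rangle$ and its two halves. Let $P_m(z)$ be the cell of $z$ in $F$ for $\mathcal C_m^+(z)$.

**Shape.** Let $C$ be the least member of $\mathcal C^+_m(z)$ containing $z$. Suppose that there are two distinct maximal members $H,H'$ strictly inside $C$. They are disjoint, and each contains a member of $\mathcal C_m(z)$. By Fact 19(4), the clan $\langle H\cup H'\rangle$ and its halves are members. By maximality this clan is $C$, and one of its halves contains $z$, contradicting the choice of $C$. Hence $P_m(z)$ is $C$, or $C\setminus H$ for a single clan $H\subsetneq C$.

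**Branching.** Let $m<n(z)$. By Lemma 23, all $y\in P_m(z)$ have the same families $\mathcal C_0,\dots,\mathcal C_{m+1}$. So the sets $P_{m+1}(y)$ partition $P_m(z)$.

A finite family of clans with $\ell$ minimal members yields exactly $\ell-1$ clans $\langle C\cup C'\rangle$ with $C,C'$ disjoint. Indeed, if we pick a point in each minimal member, these clans correspond to the inner nodes of the binary tree on the chosen points. Adding one clan increases $\ell$ by at most one. Thus $\mathcal C_{m+1}^+$ has at most $4N$ more members than $\mathcal C^+_m$, and our partition has at most $2^{4N}$ parts.

**Definability.** Without its tags, the walk of $z$ is the unique walk that obeys the rule of B.4 at each step and stops when the rule says so. The rule depends only on $z$, the current node and the counters, which can be read from the log. By Fact 6 this walk is definable from $z$.

Represent $m\ge1$ by the $m$-th step. Then the relation $y\in P_m(z)$ is definable too. It says that $y$ and $z$ are not separated by any clan obtained from the families $\Lambda$ of at most two steps up to the $m$-th.

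Order the sets $P_m(z)$ by Lemma 3. Tag the $m$-th step of the walk of $z$ by the rank of $P_m(z)$ in the partition of $P_{m-1}(z)$. This defines $u_z$, with $k=\max(\kappa,2^{4N})$. By Lemma 23 and induction on $m$, the walks $u_y$ and $u_z$ share their first $m$ steps exactly when $y\in P_m(z)$. The pieces are therefore the sets $P_m(z)$, and item 1 follows.

**Twins.** Let $P=C\setminus H$ be a piece with at least two elements, where $H$ may be empty. Take $y\in P$ and $w\notin P$.

By $(*)$ we have ${\uparrow}y\subseteq C$. The clan ${\uparrow}y$ is not included in $H$, so $y\le w$ holds exactly when $w\in H$ and $H\subseteq{\uparrow}y$. This depends on one bit of information about $y$.

Consider now the relation $w\le y$. If $w\notin C$, then ${\uparrow}w$ contains $C$ or is disjoint from it. If $w\in H$ and $|H|\ge2$, then ${\uparrow}w\subseteq H$ by $(*)$. In both cases the answer does not depend on $y$. The remaining case $H=\{w\}$ requires one more bit. This proves item 2.

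**The binary tree.** Suppose that $F$ is the full binary tree, and let $c$ be the longest common prefix of $a\ne b$. Then $\langle a,b\rangle$ is the cone of $c$ if $c\in\{a,b\}$, and its strict cone otherwise. Only finitely many such sets contain a given $a$. By Fact 19(3), every clan is thus a singleton, a cone or a strict cone, and item 3 follows. ∎

## C Proof of Proposition 9

We replace the excursions of a walk by claims about their outcome. This is the method of [Wal01] for pushdown games, with claims nested like the types of [KO09]. We use two classical facts, for which see [Tho97]: MSO formulas on ranked trees translate into nondeterministic parity automata, and parity games are positionally determined.

**The game on walks.** Take such an automaton for $\varphi(X)$, where a branch is accepted if the largest priority occurring infinitely often is even. In the game $\mathcal G$, a position is a walk with a state, initially the empty walk with the initial state. Eve chooses a bit, saying whether the walk is in $X$, and a matching transition. Adam then chooses a legal step. A player who cannot move loses.

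Eve wins $\mathcal G$ if and only if $\exists X\,\varphi$ holds, and the bits chosen by any winning strategy describe a witness. The available moves depend only on the state, the current advice letter and the current log. The *message* of a move is the pair formed by its tag and the new state. Its priority is that of the state.

**The game on the advice.** Define finite sets of *claims* by
$$\Theta_k=\{\emptyset\},\qquad \Theta_j=\mathcal P(\text{messages}\times\text{priorities}\times\Theta_{j+1})\quad(1\le j<k).$$
A claim made at the $j$-th crossing of an edge lists the permitted next crossings. Each is described by its message, the largest priority met up to and including it, and the next claim.

A position of the game $\mathcal G'$ consists of a node $v$, a state and a log. For each incident edge already crossed, it also holds the last claim made on this edge and a *record*: the largest priority seen since that claim, or $0$ if there is none. The game starts at the root, and a round goes as follows.

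1. The players choose a move as in $\mathcal G$. Let it be the $j$-th crossing of an edge $e$, with message $\mu$. The priority of $\mu$ is seen.
2. Eve chooses $\theta\in\Theta_j$. If $j>1$, the triple $(\mu,c,\theta)$ must belong to the last claim of $e$, where $c$ is the record of $e$.
3. Adam may *answer* with some $(\mu',c',\theta')\in\theta$. The play then resumes at $v$, with the state and log obtained after a departure by $\mu$ and a return by $\mu'$. The priority $c'$ is seen, and then $\theta'$ becomes the last claim of $e$. If $j=1$, Adam may instead *descend*. The play then continues at the child, entered by $\mu$, with last claim $\theta$.

Infinite plays are decided by the parity condition on the priorities seen.

**From $\mathcal G$ to $\mathcal G'$.** Let $\sigma$ be a winning strategy for Eve in $\mathcal G$. Let $\pi$ be a finite play consistent with $\sigma$ and ending with the $j$-th crossing of an edge. We define $\theta(\pi)\in\Theta_j$ by downward induction on $j$. It is the set of triples $(\mu',c',\theta(\pi'))$, where $\pi'$ is a consistent extension of $\pi$ ending with the next crossing of this edge, $\mu'$ is its last message, and $c'$ is its largest priority after $\pi$.

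In $\mathcal G'$, Eve maintains a consistent play $\pi$ with the current node, state and log. She moves according to $\sigma$ and claims $\theta(\pi)$. When Adam answers, she extends $\pi$ by a witness of his triple. The stored claims and records are then always those of $\pi$, so she meets the requirement of item 2. In an infinite play, the priorities seen are the maxima of consecutive finite segments of a play consistent with $\sigma$. Hence she wins.

**From $\mathcal G'$ to $\mathcal G$.** Let $\sigma'$ be a positional winning strategy for Eve in $\mathcal G'$. She plays $\mathcal G$ by keeping a position of $\mathcal G'$ at each visited node, and following $\sigma'$ at the current one. A node that the walk has left is waiting for Adam's answer in item 3.

Suppose that the walk crosses $e$ from $v$ to $w$, with message $\mu$, record $c$ and new claim $\theta$. If this is the first crossing, Eve initializes $w$ as though Adam had descended. Otherwise $w$ is waiting for an answer to the last claim of $e$. By item 2, this claim contains $(\mu,c,\theta)$, and she uses this triple as the answer. By induction, each stored position is reachable in a play consistent with $\sigma'$, and each answer reports the true maximal priority of its excursion. In particular, Eve can always move.

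An infinite play of $\mathcal G$ visits infinitely many nodes, and hence all nodes of some infinite branch $v_0,v_1,\dots$ of $T$. For each $i$, take the rounds played at $v_i$ between the first visit to $v_i$ and the first visit to $v_{i+1}$, and end them with a descent. Their concatenation is a play consistent with $\sigma'$. Its priorities are the maxima of consecutive finite segments covering the given play. Hence Eve wins that play too.

**The formulas.** Each position of $\mathcal G'$ is a node together with a bounded amount of data, and moves are local. A positional strategy is therefore described by a tuple of sets $\bar Y$, and an MSO formula $\psi(\bar Y)$ expresses that it is winning. The first translation and positional determinacy give item 1 of the proposition.

Given such a $\bar Y$ and a walk $u$, the second translation determines a unique play along $u$. This play is described by attaching a bounded amount of data to each entry of each log of $u$. The constraints on these data relate only consecutive entries of a log, or the two entries of one step. So an MSO formula $\chi(\bar Y,x)$ expresses that Eve chooses the bit $1$ at the walk with code $x$. Since her strategy is winning, item 2 follows. ∎
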